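# A SHARP GROWTH THRESHOLD FOR THE RADIAL SYMMETRY OF SURFACES WITH DECREASING GAUSS CURVATURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We consider entire classical solutions of $\Delta u+Ke^{2u}=0$ on $\mathbb R^2$, where $K$ is continuous, radial and non-increasing. The integral curvature is not assumed finite. We prove that $u$ is radially symmetric and non-increasing in each of the following cases: (1) $K$ is negative somewhere; (2) the circular means of $u^-$ are $o(r^{1/2})$ along some sequence $r\to\infty$; (3) $u^+$ is uniformly locally integrable, and the curvature of the disk of radius $r$ is $o(r^{1/2})$ along some sequence; (4) $u$ is bounded above, and $\liminf|x|K(x)=0$. Case (3) contains the symmetry conjecture of Chanillo and Kiessling. We construct smooth non-radial surfaces which show that the rates in (2), (3) and (4) are optimal.

## I. INTRODUCTION

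A function $u\in C^2(\mathbb R^2)$ defines a surface with metric $e^{2u}(dx_1^2+dx_2^2)$. Its Gauss curvature $K$ is tied to $u$ by
$$-\Delta u=Ke^{2u}.\tag{1.1}$$
By a *solution* we always mean a $C^2$ solution of (1.1) on the whole plane. We call $K$ *admissible* if $K(x)=k(|x|)$, with $k:[0,\infty)\to\mathbb R$ continuous and non-increasing. We write $B_r(y)$ for open disks, $B_r=B_r(0)$, $u^\pm=\max\{\pm u,0\}$, and
$$\mathcal K_r(u)=\int_{B_r}Ke^{2u}\,dx,\qquad \overline f(r)=\frac1{2\pi}\int_0^{2\pi}f(re^{i\theta})\,d\theta .$$

The question is when a solution inherits the symmetry of an admissible $K$. It is usually posed under the hypothesis
$$\int_{\mathbb R^2}|K|e^{2u}\,dx<\infty.\tag{1.2}$$
Chen and Li settled the case of constant $K>0$ in [7], and treated positive $K$ and finite area in [8]. Chanillo and Kiessling [5] treated bounded $K$ under a lower bound on the integral curvature. Cheng and Lin [9] treated strictly positive $K$ with slower than exponential decay. See also Naito [15] for moving plane results on planar equations of this type, and Gui and Moradifam [14] for a different class of weights.

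In [6], Chanillo and Kiessling conjectured that for Hölder continuous admissible $K$, radial symmetry follows from (1.2) together with
$$\sup_{y}\int_{B_1(y)}u^+\,dx<\infty\tag{1.3}$$
(their Conjecture 2.5). Their Theorems 3.6 and 3.7 prove this under two extra hypotheses. If $K$ is unbounded below, its growth is restricted. If the integral curvature equals
$$\kappa_*(K)=\pi\inf\Big\{q>0:\int|K|(1+|x|)^{-q}dx<\infty\Big\},$$
it is also required that
$$\int_{\mathbb R^2}(\ln|x|)^2|K|e^{2u}\,dx<\infty.\tag{1.4}$$

The symmetry theorems known to us which do without (1.2) concern a constant coefficient. Eremenko, Gui, Li and Xu [11] describe all solutions with $K\equiv1$ and $u\le O(\ln|x|)$ by complex analysis. Cai, Lai and Zhang [4] give another proof for solutions bounded above. Ciraolo, Farina and Gatti [10] classify solutions on surfaces of non-negative curvature under lower bounds of logarithmic type.

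Here we treat every admissible $K$. We remove both extra hypotheses of [6], which proves the conjecture. Our main point is that (1.2) can be removed as well: under (1.3), a non-radial solution has $\mathcal K_r(u)\ge c\sqrt r$ for all large $r$, and this rate is attained.

The non-radial examples are stated in section II, and the symmetry theorem in section III. Sections IV–VII prove the theorem, and section VIII constructs the examples. The letters $c,C$ denote positive constants that may change from line to line.

## II. BROKEN SYMMETRY AT SQUARE-ROOT GROWTH

Two sources of non-radial solutions for admissible $K$ are discussed in [6]. For constant $K$ there are periodic solutions, such as $-\ln\cosh x_2$ for $K\equiv 1$. For rapidly decaying $K$ there are solutions asymptotic to a non-constant harmonic function. In both cases $\overline{|u|}(r)$ grows at least linearly. Symmetry can in fact be broken at a much slower rate.

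**Theorem 2.1:** *Let $b>0$, and let $K\in C^\infty(\mathbb R^2)$ be admissible, with $K(x)=|x|^{-2b}$ for $|x|\ge1/2$. Then there are $\omega>0$ and a smooth solution $u$ such that*
$$u(re^{i\theta})=\big(b-\tfrac12\big)\ln r-\omega\sqrt r\,\big|\sin(\theta/2)\big|+O(1)\tag{2.1}$$
*as $r\to\infty$, uniformly in $\theta$. This solution is not radial about any point, and $\mathcal K_r(u)=O(\sqrt r)$.*

For $b\le1/2$ these solutions are bounded above, so they satisfy (1.3). For $b<1/2$ they tend to $-\infty$ uniformly. For $K\equiv1$ the latter property forces radial symmetry [11], so that result does not extend to admissible $K$.

We shall also need the following instance of the second source. It is essentially contained in Theorem 2.1 of [6]; a short direct proof is in section VIII.

**Proposition 2.2:** *Let $K$ be locally Hölder continuous, with $0\le K\le Ce^{-\gamma|x|}$ for some $\gamma>0$. Then there is a solution satisfying (1.2) and $u(x)=\gamma x_1/4+O(\ln|x|)$.*

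## III. THE SYMMETRY THEOREM FOR ADMISSIBLE $K$

Our main result says that these examples are extremal.

**Theorem 3.1:** *Let $K$ be admissible and let $u$ be any solution. Then exactly one of the following alternatives holds.*

**(I)** *The solution is radially symmetric and non-increasing about some point $x^*$, it satisfies (1.2), and $u=O(\ln|x|)$ at infinity. If $K$ is not constant, then $x^*=0$ and $\partial_ru<0$ for $r>0$.*

**(II)** *$K\ge0$, and there is a $c>0$ such that the following hold for all sufficiently large $r$.*

* *(a) $\overline{u^-}(r)\ge c\sqrt r$.*
* *(b) If (1.2) holds, then $\overline{u^+}(r)\ge cr$ and $k(r)\le e^{-cr}$.*
* *(c) If $\int_{B_R}u^+dx=o(R^{5/2})$ as $R\to\infty$, then $\mathcal K_r(u)\ge c\sqrt r$.*
* *(d) If $u\le\beta\ln|x|+O(1)$ at infinity, for a given $\beta\in\mathbb R$, then $k(r)\ge c\,r^{-1-2\beta}$. Here $c$ may depend on $\beta$.*

Each condition in the next statement excludes (II).

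**Corollary 3.2:** *Let $K$ be admissible. A solution $u$ satisfies (I) under any one of these conditions:*

1. *$K$ is negative somewhere.*
2. *$\liminf_{r\to\infty}r^{-1/2}\,\overline{u^-}(r)=0$.*
3. *(1.3) holds, and $\liminf_{r\to\infty}r^{-1/2}\mathcal K_r(u)=0$.*
4. *$u$ is bounded above, and $\liminf_{r\to\infty}rk(r)=0$.*
5. *(1.2) holds, and $\liminf_{r\to\infty}r^{-1}\overline{u^+}(r)=0$.*
6. *(1.2) holds, and $\limsup_{r\to\infty}e^{\epsilon r}k(r)>0$ for every $\epsilon>0$.*

*In particular, by 3, Conjecture 2.5 of [6] is true.*

None of the rates in (II) can be improved within the class of admissible $K$. Theorem 2.1 attains (a) and (c). With $b=\beta+1/2$, it attains (d) for every $\beta>-1/2$. Proposition 2.2 attains both rates in (b). Thus, for locally Hölder continuous admissible $K$, a non-radial solution with (1.2) exists if and only if $K$ is non-negative and decays at least exponentially.

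**Remark 3.3:** Open Problems 3.8 of [6] ask whether there are non-flat surfaces with integral curvature $\kappa_*(K)$, whether (1.4) can fail, and whether symmetry can then fail. The answers are yes, yes and no.

For the first two, take the paraboloid $(1+\varrho^2)d\varrho^2+\varrho^2d\theta^2$. Its isothermal radius satisfies $d\ln r=\sqrt{1+\varrho^2}\,d\varrho/\varrho$, so $\varrho\sim\ln r$. The factor $e^u=\varrho/r$ is bounded, and $K=(1+\varrho^2)^{-2}\sim(\ln r)^{-4}$ is admissible. Both $\kappa_*(K)$ and the integral curvature equal $2\pi$. Since $Ke^{2u}\sim(r\ln r)^{-2}$, condition (1.4) fails. The third answer is Corollary 3.2.

The proof of Theorem 3.1 has two parts. The first shows that solutions which are logarithmic potentials are radial. It follows the moving plane scheme of [12, 7, 6], and for $K\ge0$ it overlaps with the finite curvature results quoted in section I. The extra hypotheses of [6] disappear because monotonicity of $k$ alone gives $Ke^{2u}=o(|x|^{-2})$.

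The second part deals with infinite integral curvature. It rests on Proposition 5.1, a localized virial inequality for the bounded vector field $x/(a+|x|)$. Its cutoff error has the size $\overline{u^-}(R)^2/R$, which is where the exponent $1/2$ comes from.

## IV. ASYMPTOTICS OF NORMAL SOLUTIONS

In sections IV–VII, $K$ is admissible and $u$ is a solution, unless stated otherwise. We set
$$\rho=\frac{Ke^{2u}}{2\pi},\qquad d\mu=\rho\,dx,\qquad n(r)=\mu(B_r).$$
Integrating (1.1) gives
$$D(r):=u(0)-\overline u(r)=\int_0^r n(s)\,\frac{ds}s.\tag{4.1}$$

Suppose that (1.2) holds. Put $M=|\mu|(\mathbb R^2)$ and
$$N(x)=\int\ln\frac{|y|}{|x-y|}\,d\mu(y).$$
Since $\rho$ is continuous and integrable, $N$ is $C^1$, and
$$\nabla N(x)=-\int\frac{x-y}{|x-y|^2}\,d\mu(y).\tag{4.2}$$
By Weyl's lemma, $H=u-N$ is harmonic. As is customary, we call $u$ *normal* if (1.2) holds and $H$ is constant.

**Lemma 4.1:** *If (1.2) holds and $u$ is not normal, then $\overline{u^+}(r)\ge cr$ and $\overline{u^-}(r)\ge cr$ for all large $r$.*

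*Proof:* Let $N_1,N_2$ be the potentials, defined like $N$, of the positive and negative parts of $\mu$. From $|x-y|\le(1+|x|)(1+|y|)$ we get $N_i\ge-M\ln(1+|x|)-C$. Each $N_i$ is superharmonic and vanishes at $0$, so $\overline{N_i}\le0$. Hence $\overline{|N|}(r)=O(\ln r)$.

Write $H=\operatorname{Re}\sum a_jz^j$. Some $a_j$ with $j\ge1$ is non-zero, and $|a_j|r^j\le2\overline{|H|}(r)$. The claim follows from $2\overline{H^\pm}=\overline{|H|}\pm H(0)$. ∎

**Lemma 4.2:** *If $K$ is negative somewhere, then $u$ is normal and $K$ is not constant.*

*Proof:* We have $K\le-\delta<0$ for $|x|\ge R_0$. We use Ahlfors' comparison [1]. For $|x_0|\ge R_0+1$, the function
$$U(x)=\ln\frac{2}{\sqrt\delta\,(1-|x-x_0|^2)}$$
solves $\Delta U=\delta e^{2U}$ in $B_1(x_0)$ and is infinite on the boundary. At a maximum point of $u-U$ we have $\delta e^{2u}\le\Delta u\le\Delta U=\delta e^{2U}$. Thus $u\le U$ in $B_1(x_0)$. Evaluating at $x_0$ shows that $u$ is bounded above on $\mathbb R^2$.

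The function $n$ decreases on $[R_0,\infty)$. If it became negative there, (4.1) would give $\overline u\to+\infty$. Therefore
$$0<\int K^-e^{2u}dx\le\int K^+e^{2u}dx<\infty,$$
the last integral being over a bounded set. So $K$ changes sign and (1.2) holds. By Lemma 4.1, $u$ is normal. ∎

**Lemma 4.3:** *If $u$ is normal, then $|x|^2Ke^{2u}\to0$ and $u=O(\ln|x|)$ as $|x|\to\infty$.*

*Proof:* Put $\sigma=1$ if $K\ge0$, and $\sigma=-1$ otherwise. Then $\sigma K\ge0$ outside a disk. For large $r$, let
$$\Omega=\{r/8<|y|<8r\},\qquad\Omega'=\{r/4\le|x|\le4r\},\qquad\epsilon=|\mu|(\Omega).$$
Note that $\epsilon\to0$ as $r\to\infty$. On $\Omega'$ define
$$p(x)=\int_\Omega\ln\frac{12r}{|x-y|}\,d|\mu|(y)\ \ge0 .$$
By (4.2), $|\nabla(u-\sigma p)|\le8M/r$ on $\Omega'$. So there is a number $m_r$ with
$$|u-\sigma p-m_r|\le C\quad\text{on }\Omega',\tag{4.3}$$
where $C$ does not depend on $r$.

Next we use Jensen's inequality as in [3]. If $0<\epsilon\le1/4$, it gives
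$$e^{4p(x)}\le\frac1\epsilon\int_\Omega\frac{12r}{|x-y|}\,d|\mu|(y).$$
Hence
$$\int_{\Omega'}e^{4p}dx\le Cr^2,\tag{4.4}$$
and this is also true if $\epsilon=0$.

Let $\sigma=-1$, so that $|k|$ is eventually non-decreasing. By (4.4) and Jensen's inequality, $\int_{2r<|x|<4r}e^{-2p}dx\ge cr^2$. With (4.3) this gives $\epsilon\ge cr^2|k(2r)|e^{2m_r}$. For $|x|=r$ we conclude that
$$|\rho(x)|\le C|k(2r)|e^{2m_r}\le C\epsilon r^{-2}.$$

Let $\sigma=1$. Integrating $\rho$ over $r/4<|x|<r/2$ and using $p\ge0$, we get $\epsilon\ge cr^2k(r/2)e^{2m_r}$. Therefore
$$\rho\le C\epsilon r^{-2}e^{2p}\quad\text{for }r/2\le|x|\le4r.\tag{4.5}$$
For $|x|=r$, split the integral defining $p(x)$ at $|x-y|=r/2$. The Cauchy–Schwarz inequality, (4.5) and (4.4) give
$$p(x)\le\epsilon\ln24+Cr\,\|\rho\|_{L^2(B_{r/2}(x))}\le C\epsilon .$$
Inserting this in (4.5), we again find $|\rho(x)|\le C\epsilon r^{-2}$.

This proves the first assertion. Splitting (4.2) at $|x-y|=|x|/2$ now gives $|\nabla u(x)|\le C/|x|$ for large $|x|$, which implies the second. ∎

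## V. GLOBAL ESTIMATES

Nothing in this section uses (1.2). Let $K\ge0$, and put
$$T(r)=\overline{u^-}(r)+u^+(0).$$
The functions $n$ and $D$ are non-negative and non-decreasing. So is $T$, because $u^-$ is subharmonic. From (4.1) and $|u|=u+2u^-$ we obtain
$$n(r)\ln\Lambda\le D(\Lambda r)\quad(\Lambda>1),\qquad D\le T,\qquad\overline{|u|}\le2T.\tag{5.1}$$

**Proposition 5.1:** *There is an absolute constant $C_0$ such that, for admissible $K\ge0$, every solution satisfies*
$$\int_{B_R}\frac a{a+|x|}\,d\mu(x)\le2+C_0\sqrt{\frac aR}\;T(8R)\qquad\text{for all }a,R>0.\tag{5.2}$$

*Proof:* All constants in this proof are absolute. Write $T=T(8R)$ and $S=4R$. By (5.1), both $n(S)$ and $\overline{|u|}(S)$ are at most $2T$.

Let $\chi$ equal $1$ on $B_R$, vanish outside $B_{2R}$, and be affine in $|x|$ in between. Set
$$Y(x)=\frac x{a+|x|},\qquad X=\chi Y,\qquad F=\int\frac{a\,\chi(x)}{a+|x|}\,d\mu(x).$$
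It suffices to bound $F$.

*Step 1: monotonicity of $K$.* For $t>0$, the set $\{K>t\}$ is empty, a disk about $0$, or the plane. The field $X$ is Lipschitz, has compact support and points outward. By the divergence theorem, the integral of $\operatorname{div}(e^{2u}X)$ over $\{K>t\}$ is non-negative. Integrating in $t$ gives $\int K\operatorname{div}(e^{2u}X)\,dx\ge0$, that is,
$$-2\int X\cdot\nabla u\,d\mu\le\int\operatorname{div}X\,d\mu\le\frac{2F}a.\tag{5.3}$$
The last inequality uses $Y\cdot\nabla\chi\le0$ and $\operatorname{div}Y\le2/(a+|x|)$.

*Step 2: symmetrization.* Green's representation in $B_S$ reads, in complex notation,
$$u(x)=-\int_{B_S}\ln|x-y|\,d\mu(y)+h(x),\qquad h(x)=h_0(x)+\int_{B_S}\ln\frac{|S^2-x\bar y|}S\,d\mu(y),$$
where $h_0$ is the Poisson integral of $u|_{\partial B_S}$. On $B_{2R}$ we have
$$|\nabla h|\le \frac CR\big(\overline{|u|}(S)+n(S)\big)\le \frac{CT}R.$$
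Insert the representation into (5.3) and symmetrize the double integral, as is done in the theory of chemotaxis [17]. The integral converges absolutely since $\rho$ is locally bounded. As $|X|\le1$, we get
$$I:=\iint_{B_S\times B_S}\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu(x)\,d\mu(y)\le\frac{2F}a+\frac{CT^2}R.\tag{5.4}$$

*Step 3: a lower bound for the kernel.* A direct computation gives
$$(Y(x)-Y(y))\cdot(x-y)=\frac{a|x-y|^2+(|x|+|y|)(|x||y|-x\cdot y)}{(a+|x|)(a+|y|)}\ge\frac{a|x-y|^2}{(a+|x|)(a+|y|)}.$$
Moreover,
$$X(x)-X(y)=\frac{\chi(x)+\chi(y)}2\big(Y(x)-Y(y)\big)+\big(\chi(x)-\chi(y)\big)\frac{Y(x)+Y(y)}2 .$$
Here $\frac12(\chi(x)+\chi(y))\ge\chi(x)\chi(y)$, and the last term has length at most $|x-y|/R$. Consequently
$$I\ge\frac{F^2}a-\frac{n(S)^2}R.$$
Together with (5.4), this yields $F^2\le2F+CaT^2/R$. Hence $F\le2+\sqrt{Ca/R}\;T$. ∎

Part (d) of Theorem 3.1 also needs a Harnack inequality whose error is linear in $\sqrt K$. Its proof adapts the barrier argument behind the Lipschitz estimates for regularized free boundary problems; see [2].

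**Lemma 5.2:** *Let $A\ge0$, and let $w\in C^2(B_{2s}(x_0))$ satisfy $w\ge0$ and $0\le\Delta w\le A^2e^{-2w}$. Then, with an absolute constant $C$,*
$$w(x_0)\le C\big(w(y)+As+1\big)\qquad\text{whenever }|y-x_0|\le s/2 .$$

*Proof:* By translation and scaling, take $x_0=0$ and $s=1$. Put $L=\ln(1+A)\le A$. We may assume $w(0)>L$. Let $d$ be the largest number in $(0,1]$ such that $w\ge L$ in $B_d$.

In $B_d$ we have $0\le\Delta w\le1$. So the harmonic function $h$ with the same boundary values satisfies $w\le h\le w+1/4$. Harnack's inequality for $h$ gives
$$w\ge\tfrac13w(0)-\tfrac14\quad\text{for }|x|\le d/2.\tag{5.5}$$
If $d=1$, we are done. Otherwise $w(\xi)=L$ at some point with $|\xi|=d$.

Set $v=w+\frac12(1-e^{-2w})$. Then $w\le v\le w+\frac12$, $|\nabla v|\le2|\nabla w|$, and
$$\Delta v=(1+e^{-2w})\Delta w-2e^{-2w}|\nabla w|^2\le2e^{-2w}\big(A^2-|\nabla w|^2\big).$$
Thus $\Delta v<0$ wherever $|\nabla v|>2A$.

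Let $m=(\frac13w(0)-\frac14)/\ln4$. If $m\le4A$, the lemma holds. If $m>4A$, the harmonic function $\ell=m\ln(2d/|x|)$ has $|\nabla\ell|>2A$ on the annulus $d/2\le|x|\le2d$. Hence $v-\ell$ has no interior minimum there. On the boundary, $v\ge\ell$ by (5.5) and $v\ge0$. It follows that
$$m\ln2=\ell(\xi)\le v(\xi)\le A+\tfrac12,$$
which gives the required bound on $w(0)$. ∎

**Remark 5.3:** Let $K\ge0$ be bounded but not necessarily radial, and let $u$ be a solution that is bounded above. Lemma 5.2, with $w=\sup u-u$, $y=0$ and $s=2|x_0|$, gives $|u(x_0)|\le C(1+|x_0|)$. By (4.1), $\mathcal K_r(u)=O(r)$. For $K$ pinched between positive constants, the area of $B_r$ is therefore $O(r)$. For classical solutions, this is the rate conjectured in [4], where $O(r^{2-\epsilon})$ is proved.

## VI. A COMPARISON FUNCTION FOR THE HALF PLANE

Dividing by a comparison function in order to start the moving lines goes back to [7], and non-radial choices occur in [8, 9]. In view of Lemma 4.3, a single function serves for all $K$ and all normal $u$. On the half plane $x_1>0$, where $|\theta|<\pi/2$, let
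$$\phi=r^{1/4}\cos(\theta/2).$$
It satisfies
$$\phi\ge\frac{r^{1/4}}{\sqrt2},\qquad\Delta\phi=-\frac3{16r^2}\,\phi.\tag{6.1}$$

For $\lambda>0$ put $\Sigma_\lambda=\{x_1>\lambda\}$, $x^\lambda=(2\lambda-x_1,x_2)$, and
$$v_\lambda(x)=u(x^\lambda)-u(x),\qquad w_\lambda=v_\lambda/\phi .$$
In $\Sigma_\lambda$ we have $K(x^\lambda)\ge K(x)$. Therefore
$$\Delta v_\lambda+c_\lambda v_\lambda\le0,\qquad c_\lambda=2K\int_0^1e^{2u+2tv_\lambda}\,dt.\tag{6.2}$$

**Lemma 6.1:** *Let $u$ be normal. There is an $R_1$, independent of $\lambda>0$, with this property: if $v_\lambda$ is negative somewhere in $\Sigma_\lambda$, then $w_\lambda$ attains its negative minimum over $\Sigma_\lambda$ at a point of $\Sigma_\lambda\cap B_{R_1}$.*

*Proof:* By Lemma 4.3 we can choose $R_1$ with $2|x|^2K^+e^{2u}<3/16$ for $|x|\ge R_1$. The same lemma and (6.1) show that $w_\lambda\to0$ at infinity in $\Sigma_\lambda$. Also $w_\lambda=0$ on $\partial\Sigma_\lambda$. So a negative minimum is attained at some $x\in\Sigma_\lambda$.

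At that point $\nabla w_\lambda=0$, $\Delta w_\lambda\ge0$ and $c_\lambda\le2K^+e^{2u}$. By (6.1) and (6.2),
$$\frac3{16|x|^2}|v_\lambda|\le\Delta v_\lambda\le2K^+e^{2u}|v_\lambda| .$$
This forces $|x|<R_1$. ∎

**Proposition 6.2:** *Every normal solution satisfies alternative (I).*

*Proof:* The logarithmic bound is part of Lemma 4.3.

Suppose first that $K$ is constant. By Lemma 4.2, $K\ge0$. If $K=0$, a normal solution is constant. If $K>0$, the theorem of Chen and Li [7] states that every solution with $\int e^{2u}dx<\infty$ has the form
$$e^{u}=\frac{2t}{\sqrt K\,(1+t^2|x-x^*|^2)},\qquad t>0 .$$

Now let $K$ be non-constant. Then $v_\lambda\not\equiv0$ in $\Sigma_\lambda$ for every $\lambda>0$. Indeed, otherwise (1.1) would make $K$ symmetric about the line $x_1=\lambda$. Being even in $x_1$, it would be periodic in $x_1$, and the monotone function $k$ would be constant.

The strong maximum principle and Hopf's lemma [13], applied to $\Delta-c_\lambda^-$, thus give the implication
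$$v_\lambda\ge0\text{ in }\Sigma_\lambda\quad\Longrightarrow\quad v_\lambda>0\text{ in }\Sigma_\lambda\ \text{ and }\ \partial_1v_\lambda=-2\partial_1u>0\text{ on }\partial\Sigma_\lambda.\tag{6.3}$$

By Lemma 6.1, $v_\lambda\ge0$ in $\Sigma_\lambda$ for $\lambda\ge R_1$. Let $\lambda_0\ge0$ be the least number such that this holds for all $\lambda>\lambda_0$.

Suppose that $\lambda_0>0$. By continuity, (6.3) applies at $\lambda_0$. Lemma 6.1 provides $\lambda_j\uparrow\lambda_0$ and points $y_j\in\Sigma_{\lambda_j}\cap B_{R_1}$ with $w_{\lambda_j}(y_j)<0$ and $\nabla w_{\lambda_j}(y_j)=0$. A limit point $y$ lies in the closure of $\Sigma_{\lambda_0}$. It satisfies $v_{\lambda_0}(y)=0$ and $\nabla v_{\lambda_0}(y)=0$, contrary to (6.3).

Hence $\lambda_0=0$, and $u(-x_1,x_2)\ge u(x_1,x_2)$ for $x_1>0$. The same holds for every rotation of $u$. So $u$ is symmetric about every line through the origin. Finally, (6.3) gives $\partial_ru<0$ for $r>0$. ∎

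## VII. PROOF OF SYMMETRY THEOREM 3.1

The logarithmic bound in (I) is incompatible with (a). By Proposition 6.2, it remains to prove (II) for a solution that is not normal. Fix such a solution. By Lemma 4.2, $K\ge0$.

*Proof of (a):* Suppose that (a) fails. Then $T(R_j)/\sqrt{R_j}\to0$ for some $R_j\to\infty$. Take $R=R_j/8$ in (5.2). Let first $j\to\infty$, and then $a\to\infty$. Monotone convergence gives $\mu(\mathbb R^2)\le2$, so (1.2) holds. Lemma 4.1 now gives $T(r)\ge cr$ for large $r$, a contradiction. ∎

*Proof of (b):* The bound $\overline{u^+}(r)\ge cr$ is Lemma 4.1. Since $e^{2u}\ge e^{2u^+}-1$, Jensen's inequality on circles gives, for large $r$,
$$M\ge k(r)\int_{r-1}^r(e^{2cs}-1)\,s\,ds .$$
The exponential decay of $k$ follows. ∎

For (c) and (d) we show that $D(r)/\sqrt r$ is increasing up to a constant factor.

**Lemma 7.1:** *Suppose that $u$ is not normal and $\int_{B_R}u^+dx=o(R^{5/2})$. Then there are $r_0$, $c>0$ and $C_1\ge4$ such that*
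$$c\sqrt r\le D(r)\le C_1\sqrt{r/R}\;D(R)\qquad\text{for }r_0\le r\le R.\tag{7.1}$$

*Proof:* By the hypothesis on $u^+$, we can choose $r'\in[r,2r]$ with $\overline{u^+}(r')=o(\sqrt r)$. Then
$$T(r)\le T(r')=D(r')+\overline{u^+}(r')+u^-(0)\le D(2r)+o(\sqrt r).$$
In view of (a), this gives $T(r)\le2D(2r)$ for large $r$, and also the first inequality in (7.1).

Now apply (5.2) with $R/16$ in place of $R$, and with $a=s\le R/16$. The integrand is at least $1/2$ on $B_s$. So for large $R$,
$$n(s)\le4+16C_0\sqrt{s/R}\;D(R).$$
Integration against $ds/s$ yields
$$D(r)\le D(1)+4\ln r+32C_0\sqrt{r/R}\;D(R)\qquad(1\le r\le R/16).$$
For large $r$, the sum of the first two terms on the right is at most $D(r)/2$. This proves the second inequality in (7.1) for $r\le R/16$. For $R/16\le r\le R$ it follows from the monotonicity of $D$. ∎

*Proof of (c):* Take $\Lambda=4C_1^2$. For large $r$, (7.1) gives $D(r/\Lambda)\le D(r)/2$. Hence
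$$n(r)\ln\Lambda\ge D(r)-D(r/\Lambda)\ge\tfrac12D(r)\ge c\sqrt r .$$
Since $\mathcal K_r(u)=2\pi n(r)$, this is (c). ∎

*Proof of (d):* The hypothesis of (d) implies that of Lemma 7.1. There is a constant $C_2$ such that, for every large $r$, the function
$$w=\beta\ln r+C_2-u$$
is non-negative on $r/2<|x|<3r/2$. On this annulus it satisfies
$$0\le\Delta w\le e^{2C_2}r^{2\beta}k(r/2)\,e^{-2w}.$$
Any two points of the circle $|x|=r$ are joined by a chain of at most $30$ steps on the circle, each of length at most $r/8$. Applying Lemma 5.2 with $s=r/4$ along such a chain, we get
$$\max_{|x|=r}w\le C\Big(\min_{|x|=r}w+\sqrt r\,\big(r^{1+2\beta}k(r/2)\big)^{1/2}+1\Big).\tag{7.2}$$
The left side is at least $\overline w(r)=D(r)+O(\ln r)\ge c\sqrt r$.

Suppose that (d) fails. Then there are $r_j\to\infty$ with $r_j^{1+2\beta}k(r_j/2)\to0$. Fix $\Lambda>e$ so large that
$$C_1(1+2\ln\Lambda)\sqrt{e/\Lambda}<1 .$$
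Since $k$ is non-increasing, $r^{1+2\beta}k(r/2)\to0$ uniformly for $r\in[r_j,\Lambda r_j]$. By (7.2), for large $j$,
$$u\le-c\sqrt{r_j}\qquad\text{on }r_j\le|x|\le\Lambda r_j .$$
As $K$ is bounded, it follows that $n(\Lambda r_j)-n(r_j)\to0$. By (5.1), $n(r_j)\le D(er_j)$, so $n(\Lambda r_j)\le2D(er_j)$ for large $j$. Using (4.1) and (7.1), we arrive at
$$D(\Lambda r_j)\le D(r_j)+n(\Lambda r_j)\ln\Lambda\le(1+2\ln\Lambda)\,D(er_j)<D(\Lambda r_j).$$
This contradiction proves (d), and completes the proof of Theorem 3.1. ∎

## VIII. PROOF OF EXISTENCE THEOREM 2.1

Where $K=|x|^{-2b}$, equation (1.1) reduces to Liouville's equation, and hence to a linear differential equation in the complex domain. This correspondence is classical; it is combined with asymptotic integration in [11]. Our task is to find a solution in the unit disk which continues to the whole plane with the slowest non-radial growth.

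We write $z=x_1+ix_2$ and solve
$$-\Delta u=\delta Ke^{2u}\tag{8.1}$$
for some small $\delta>0$. Adding $\frac12\ln\delta$ to $u$ then gives a solution of (1.1).

Fix $\alpha\in(0,1)$. Let $\mathcal A$ be the space of functions in $C^\alpha(\overline B_1)$ that are holomorphic in $B_1$. Let $\Pi$ be the Cauchy projection, which keeps the Fourier modes of index $\ge0$. By the Plemelj–Privalov theorem, $\Pi:C^\alpha(\partial B_1)\to\mathcal A$ is bounded.

**Lemma 8.1:** *For all sufficiently small $\delta,\tau>0$, equation (8.1) has a real solution $u\in C^{2,\alpha}(\overline B_1)$ with*
$$\Pi\big[z(u_{zz}-u_z^2)+bu_z\big]=\tau.\tag{8.2}$$

*Proof:* Consider the map
$$\mathcal G(u,\delta)=\Big(\Delta u+\delta Ke^{2u},\ \Pi\big[z(u_{zz}-u_z^2)+bu_z\big],\ u(0)\Big).$$
It is a smooth map of real Banach spaces,
$$\mathcal G:\ C^{2,\alpha}(\overline B_1;\mathbb R)\times\mathbb R\to C^\alpha(\overline B_1;\mathbb R)\times\mathcal A\times\mathbb R ,$$
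and $\mathcal G(0,0)=0$. Its derivative in $u$ at that point is
$$v\mapsto\big(\Delta v,\ \Pi[zv_{zz}+bv_z],\ v(0)\big).$$
We claim that this is an isomorphism. The first component is onto by Schauder theory [13]. It therefore suffices to show that the other two map the harmonic functions bijectively onto $\mathcal A\times\mathbb R$.

Real harmonic $v\in C^{2,\alpha}(\overline B_1)$ correspond bijectively to pairs $(f,v(0))$, where $f=v_z$ is holomorphic and of class $C^{1,\alpha}(\overline B_1)$. The second component is then $zf'+bf$. This operator multiplies $z^j$ by $j+b>0$, so it is injective. Given $g\in\mathcal A$, the function
$$f(z)=\int_0^1t^{b-1}g(tz)\,dt$$
belongs to $\mathcal A$ and satisfies $zf'=g-bf$. Hence $f\in C^{1,\alpha}(\overline B_1)$, and the claim is proved.

The implicit function theorem now solves $\mathcal G(u,\delta)=(0,\tau,0)$. ∎

Fix such $\delta$, $\tau$ and $u$. By elliptic regularity, $u$ is smooth in $B_1$. In the annulus $1/2<|z|<1$, the function $W=u-b\ln|z|$ satisfies $W_{z\bar z}=-\frac\delta4e^{2W}$. Differentiation shows that $Q=W_{zz}-W_z^2$ is holomorphic there. It is continuous up to $|z|=1$, and
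$$zQ=z(u_{zz}-u_z^2)+bu_z+\frac{b(2-b)}{4z}.$$
By (8.2), the Laurent series of $zQ$ has constant term $\tau$ and no positive powers. So $Q$ extends holomorphically to $|z|>1/2$, with
$$Q(z)=\frac\tau z+O(z^{-2})\qquad\text{at infinity}.\tag{8.3}$$
On the universal cover of $\{|z|>1/2\}$, let $\psi_1,\psi_2$ be solutions, with Wronskian $1$, of
$$\psi''+Q\psi=0.\tag{8.4}$$

**Lemma 8.2:** *The function $u$ extends to a smooth solution of (8.1) on $\mathbb R^2$. For $|z|>1/2$,*
$$|z|^be^{-u}=\sum_{j,l=1}^2a_{jl}\,\psi_j\overline{\psi_l},\tag{8.5}$$
*where the bar denotes conjugation and $(a_{jl})$ is a constant positive definite Hermitian matrix.*

*Proof:* On the cover of the annulus, the real function $E=e^{-W}$ satisfies
$$E_{zz}+QE=0,\qquad E_{\bar z\bar z}+\overline QE=0 .$$
Write $E=c_1\psi_1+c_2\psi_2$, with $c_1=E\psi_2'-E_z\psi_2$ and $c_2=E_z\psi_1-E\psi_1'$. By the first equation, the $c_j$ are antiholomorphic. By the second, their conjugates solve (8.4). This gives (8.5) over the annulus. The matrix is Hermitian because $E$ is real.

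Since the Wronskian is $1$,
$$\det(a_{jl})=EE_{z\bar z}-E_zE_{\bar z}=-E^2W_{z\bar z}=\delta/4.\tag{8.6}$$
Together with $E>0$, this shows that the matrix is positive definite.

The right side of (8.5) is thus a positive real-analytic function on the whole cover of $\{|z|>1/2\}$. It is invariant under deck transformations over the annulus, hence everywhere. It therefore extends $E$ to $|z|>1/2$. The extension still satisfies $EE_{z\bar z}-E_zE_{\bar z}=\delta/4$, which is (8.1) for $u=b\ln|z|-\ln E$. ∎

*Proof of Theorem 2.1:* Put $z=\zeta^2$ and $\psi=\zeta^{1/2}\eta(\zeta)$. Then (8.4) becomes $\eta''+q\eta=0$, where
$$q(\zeta)=4\zeta^2Q(\zeta^2)-\frac3{4\zeta^2}=4\tau+O(\zeta^{-2})$$
by (8.3).

We use the following case of the classical theorem on irregular singular points [16, Ch. 7, Thm. 2.1]. If $q$ is holomorphic at infinity, with $q=\nu^2+O(\zeta^{-2})$ and $\nu>0$, then $\eta''+q\eta=0$ has solutions
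$$\eta_\pm=e^{\pm i\nu\zeta}(1+o(1))\qquad\text{as }\zeta\to\infty,$$
uniformly in $\operatorname{Re}\zeta\ge0$.

Here $\nu=2\sqrt\tau$, and the closed right half plane covers all directions of $z$. In the basis $\zeta^{1/2}\eta_\pm$, the form in (8.5) is still positive definite. So for large $|z|$, the function $|z|^be^{-u}$ lies between two positive multiples of
$$|\zeta|\,e^{2\nu|\operatorname{Im}\zeta|}=\sqrt r\,\exp\big(2\nu\sqrt r\,|\sin(\theta/2)|\big).$$
This is (2.1), with $\omega=2\nu$.

By (2.1), $u$ is $O(\ln r)$ on the positive $x_1$-axis and asymptotic to $-\omega\sqrt r$ on the negative one. So it is not radial about any point. Finally, (5.1) and (2.1) give $\mathcal K_r(u)\le2\pi D(er)=O(\sqrt r)$. ∎

*Proof of Proposition 2.2:* On continuous functions with finite norm $\|\varphi\|=\sup|\varphi(x)|/\ln(2+|x|)$, define
$$\Phi(\varphi)(x)=-\frac\delta{2\pi}\int\ln|x-y|\;K(y)\,e^{\gamma y_1/2+2\varphi(y)}\,dy$$
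for $\|\varphi\|\le1$. The density $Ke^{\gamma y_1/2+2\varphi}$ is at most $Ce^{-\gamma|y|/4}$. The densities of two such functions differ by at most $C\|\varphi_1-\varphi_2\|e^{-\gamma|y|/4}$. Also,
$$\int\big|\ln|x-y|\big|\,e^{-\gamma|y|/4}dy\le C\ln(2+|x|).$$
So for small $\delta>0$, $\Phi$ is a contraction of the closed unit ball. Its fixed point $\varphi$ is $C^2$ by elliptic regularity, and $u=\gamma x_1/4+\varphi+\frac12\ln\delta$ is the required solution. ∎
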